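\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\cl}{cl}

\title[Non-commutativity of products]{Non-commutativity of cofinal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that ZFC does not imply that the Fubini product of ultrafilters over $\omega$ is commutative up to Tukey equivalence: under CH, for every $p$-point $V$ there is an ultrafilter $U$ with $U\cdot V<_T V\cdot U$. Combined with a theorem of Cancino-Manr\'iquez and Zapletal, this shows that commutativity is independent of ZFC, and settles a question of Benhamou and Dobrinen. Under $\diamondsuit$ we obtain an ultrafilter $U$ such that, for every $p$-point $V$, the product $V\cdot U$ is Tukey-top and $U\cdot V$ is not. We also show that under CH a product of two non-Tukey-top ultrafilters can be Tukey-top. In ZFC, we show that a Fubini sum belongs to Benhamou's commutative class whenever its index ultrafilter does.
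\end{abstract}
\maketitle

\section{Introduction}
The Tukey order compares directed sets by their cofinal structure. For directed sets $P$ and $Q$, one writes $P\leq_T Q$ if some map from $P$ to $Q$ sends unbounded sets to unbounded sets. This happens, for instance, when there is a monotone map from $Q$ to $P$ with cofinal image. The classes of the induced equivalence relation $\equiv_T$ are the \emph{cofinal types}. An ultrafilter is directed by reverse inclusion. Among ultrafilters over $\omega$ the largest cofinal type is that of $[\mathfrak c]^{<\omega}$ \cite{Isbell}, and directed sets of this type are called \emph{Tukey-top}.

Benhamou and Dobrinen \cite[Question 5.1]{BD} asked whether ZFC proves that
$$U\cdot V\equiv_T V\cdot U$$
for all ultrafilters $U,V$ over $\omega$, where $U\cdot V$ is the Fubini product. The question is the main subject of \cite{Ben}, and is left open there. The earlier results all point in the positive direction:
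\begin{itemize}
\item Rapid $p$-points commute, by Dobrinen and Todorcevic \cite{DT}. So do arbitrary $p$-points, by Milovich \cite{Mil}.
\item Over a measurable cardinal $\kappa$, all $\kappa$-complete ultrafilters commute, by Benhamou and Dobrinen \cite{BDmeas}.
\item Benhamou \cite{Ben} considered the classes
$$\cE_D=\{U\mid U\cdot U\equiv_T U\times D\},$$
where $D$ is a cofinal type. Any two members of $\cE_D$ commute. His main theorem is that $\cE_{\omega^\omega}$ is closed under Fubini sums and contains the $p$-points, the Tukey-top ultrafilters, the stable ordered union ultrafilters and many generic ultrafilters. He conjectured that, consistently, some ultrafilter lies outside $\cE_{\omega^\omega}$.
\item Cancino-Manr\'iquez and Zapletal \cite[Theorem 1.2]{CZ} proved it consistent that every non-principal ultrafilter over $\omega$ is Tukey-top. In such a model all ultrafilters over $\omega$ commute.
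\end{itemize}
Our main result answers the question negatively and confirms Benhamou's conjecture.
\begin{theorem*}
Assume CH. For every $p$-point $V$ there is an ultrafilter $U$ over $\omega$ such that $U\cdot V<_T V\cdot U$.
\end{theorem*}
\begin{corollary*}
The statement that $U\cdot V\equiv_T V\cdot U$ for all ultrafilters $U,V$ over $\omega$ is independent of ZFC.
\end{corollary*}

An ultrafilter $U$ is \emph{Tukey-idempotent} if $U\cdot U\equiv_T U$. A $p$-point is Tukey-idempotent exactly when it is Tukey above $\omega^\omega$ \cite{DT}; see \cite{BDO} for a further characterization. In \cite[\S5]{BD} it is asked whether some ultrafilter above $\omega^\omega$ fails to be Tukey-idempotent, and whether Tukey-idempotency passes upwards in the Tukey order. Under CH, our example shows that the answers are yes and no, respectively (Corollary \ref{cor:idempotent}).

With a stronger hypothesis, the order of the factors even decides whether the product has the maximal type.
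\begin{theorem*}
Assume $\diamondsuit$. There is an ultrafilter $U$ over $\omega$ such that $U\cdot V$ is not Tukey-top for any $p$-point $V$, while $V\cdot U$ is Tukey-top for every non-principal $V$. In particular, $U$ is not Tukey-top and $U\cdot U$ is.
\end{theorem*}
Along the way we prove the following.
\begin{theorem*}
Assume CH. There are two non-Tukey-top ultrafilters over $\omega$ whose product is Tukey-top.
\end{theorem*}
For general directed sets such phenomena were known. Todorcevic \cite{Tod} used complementary stationary subsets of $\omega_1$ to produce two directed sets which are not above $[\omega_1]^{<\omega}$ although their product is. Gartside and Morgan \cite{GM} gave a corresponding example for countable powers. Our use of stationary sets follows Todorcevic's idea.

We also strengthen the positive result of \cite{Ben}, by removing all assumptions on the summands.
\begin{theorem*}
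For every cofinal type $D$, if $W\in\cE_D$ then $\sum_WV_n\in\cE_D$ for arbitrary ultrafilters $V_n$ over $\omega$.
\end{theorem*}
The proof shows that the ultrapower of $\omega$ by an ultrafilter outside $\cE_{\omega^\omega}$ has no lowest nonstandard sky, in the sense of Puritz \cite{Pur}. This suggests the form of our examples. Each is the limit of $\omega_1$ countable discrete subsets of $\beta\omega$, every one of which consists of accumulation points of the earlier ones. Sequences of this kind come from the study of the Rudin--Frol\'ik order by Bukovsk\'y and Butkovi\v{c}ov\'a \cite{BB,But}. To control the cofinal type of the limit, we adapt the convergence arguments of Dobrinen and Todorcevic \cite{DT} for $p$-points and their sums.

The sections are arranged as follows:
\begin{itemize}
\item In \S\ref{sec:squares} we collect the background and prove the ZFC result on sums.
\item In \S\ref{sec:strat} we set up the framework for our constructions.
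\item In \S\ref{sec:main} we prove the main theorem.
\item In \S\ref{sec:top} we prove the two theorems on Tukey-top products.
\item In \S\ref{sec:questions} we list what remains open.
\end{itemize}

\subsection*{Notations}
The letters $U,V,W$ denote non-principal ultrafilters over countable sets, which we identify with $\omega$ when convenient. The space $\beta\omega$ consists of all ultrafilters over $\omega$, with $\omega$ as the set of principal ones. A point $p$ lies in the closure $\cl(L)$ of $L\subseteq\beta\omega$ iff every $X\in p$ belongs to some member of $L$. We write
$$\lim_{n\to W}p_n=\{X\subseteq\omega\mid \{n\mid X\in p_n\}\in W\}.$$
For $h:\omega\to\omega$ let $[h>n]=\{d\mid h(d)>n\}$, and similarly for other relations. For $p\in\beta\omega$ we put $h(p)=i$ if $[h=i]\in p$, and $h(p)=\infty$ if there is no such $i$. The $n^{\text{th}}$ element of an infinite $J\subseteq\omega$ is $J(n)$. Cartesian products and powers of directed sets are ordered coordinatewise. A \emph{ladder} on a countable limit ordinal is a strictly increasing cofinal $\omega$-sequence. A \emph{model} is a countable elementary submodel of $H(\theta)$ for a fixed large regular $\theta$.

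\section{On the cofinal types of Fubini squares}\label{sec:squares}
\subsection{Definitions and known facts}
The \emph{Fubini sum} $\sum_WV_n$ consists of those $A\subseteq\omega\times\omega$ for which $\{n\mid\{m\mid\la n,m\ra\in A\}\in V_n\}\in W$. When $V_n=V$ for all $n$, it is the \emph{Fubini product} $W\cdot V$. We use the following results from \cite[\S5]{Mil}.
\begin{theorem}[Milovich]\label{thm:Milovich}
For all $U,V$ we have $U\cdot V\equiv_T U\times V^\omega$, and so $U\cdot U\equiv_TU^\omega$. If $V$ is a $p$-point, then $V^\omega\equiv_T V\times\omega^\omega$.
\end{theorem}
Recall that $P\times Q$ is the least Tukey upper bound of $P$ and $Q$, that Rudin--Keisler images of $U$ are Tukey below $U$, and that $\omega^\omega\leq_TU^\omega$ for every $U$. A subset of $U$ is bounded iff its intersection belongs to $U$. The next two facts are standard.
\begin{fact}\label{fact:top}
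A directed set of size $\mathfrak c$ is Tukey-top iff it contains a family $\la x_\xi\mid\xi<\mathfrak c\ra$ such that $\{x_\xi\mid\xi\in T\}$ is unbounded for every infinite $T\subseteq\mathfrak c$.
\end{fact}
\begin{fact}\label{fact:product}
Let $\la x_k\mid k<\omega\ra$ be a sequence in a countable product of directed sets. If, in each coordinate, every subsequence has a bounded subsequence, then $\la x_k\mid k<\omega\ra$ has a bounded subsequence.
\end{fact}
For the latter, thin out the sequence one coordinate at a time and take a diagonal subsequence. Adding finitely many points to a bounded set keeps it bounded.

\subsection{Sums with arbitrary summands}
\begin{definition}
A function $\pi:\omega\to\omega$ with $\pi(U)=\infty$ is \emph{coinitial for $U$} if for every $h$ with $h(U)=\infty$ there is $g:\omega\to\omega$ such that $(g\circ\pi)(U)=\infty$ and $[g\circ\pi\leq h]\in U$.
\end{definition}
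\begin{proposition}\label{prop:coinitial}
Let $\pi$ be coinitial for $U$, and let $W=\pi_*(U)$ be the image ultrafilter. Then $U^\omega\equiv_TU\times W^\omega$. Consequently, if $W\in\cE_D$ then $U\in\cE_D$.
\end{proposition}
\begin{proof}
Since $W\leq_TU$, we have $U\times W^\omega\leq_TU^\omega$. For the converse, consider the monotone map from $U\times W^\omega$ to $U^\omega$ given by
$$\la X,\la B_n\mid n<\omega\ra\ra\longmapsto\la X\cap\pi^{-1}[B_n]\mid n<\omega\ra.$$
Given $\la X_n\mid n<\omega\ra\in U^\omega$, put $h(d)=\min(\{d\}\cup\{n\mid d\notin X_n\})$. Then $h(U)=\infty$. Take $g$ as in the definition, and let $X=[g\circ\pi\leq h]\in U$ and $B_n=[g>n]\in W$. Then $X\cap\pi^{-1}[B_n]\subseteq[h>n]\subseteq X_n$, so the image is cofinal.

If $W\in\cE_D$, it follows that $U^\omega\equiv_TU\times W\times D\equiv_TU\times D$.
\end{proof}
We say that $U$ \emph{has a lowest sky} if there is $\pi$ with $\pi(U)=\infty$ such that, whenever $h(U)=\infty$, there is $\varphi:\omega\to\omega$ with $[\pi\leq\varphi\circ h]\in U$.
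\begin{theorem}\label{thm:sums}
\begin{enumerate}
\item If $W\in\cE_D$, then $\sum_WV_n\in\cE_D$ for all ultrafilters $V_n$.
\item If $U$ has a lowest sky, then $U\in\cE_{\omega^\omega}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), we check that the first projection is coinitial for $U=\sum_WV_n$. Given $h$ with $h(U)=\infty$, let $h_n(m)=h(n,m)$ and $g(n)=\min\{n,h_n(V_n)\}$. Then $g(W)=\infty$, and $[h_n\geq g(n)]\in V_n$ for every $n$.

For (2), let $\pi$ be a witness. Given $h$, we may take $\varphi$ strictly increasing, and then $g(n)=\min\{m\mid\varphi(m)\geq n\}$ shows that $\pi$ is coinitial. Moreover, $W=\pi_*(U)$ is a $p$-point. Indeed, if $f(W)=\infty$, apply the hypothesis to $h=f\circ\pi$. We get $\{n\mid n\leq\varphi(f(n))\}\in W$, and $f$ is finite-to-one on this set. Now use Theorem \ref{thm:Milovich} and Proposition \ref{prop:coinitial}.
\end{proof}

\section{Basic systems and stratifications}\label{sec:strat}
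\subsection{Convergence relative to a set of ultrafilters}
\begin{definition}
Let $\cN\subseteq\beta\omega$, and let $X$ and $X_k$ ($k<\omega$) be subsets of $\omega$.
\begin{enumerate}
\item We write $X_k\to_{\cN}X$ if every $p\in\cN$ with $X\in p$ contains $X_k$ for all but finitely many $k$.
\item An ultrafilter $p$ is \emph{basic over $\cN$} if, whenever $X_k\to_{\cN}X$ and $p$ contains $X$ and all the $X_k$, there is an infinite $T$ with $\bigcap_{k\in T}X_k\in p$.
\item $\cN$ is a \emph{basic system} if it is countable and all its members are basic over $\cN$.
\end{enumerate}
\end{definition}
Convergence is preserved by passing to a subsequence, by shrinking $X$ and by shrinking $\cN$. Hence an ultrafilter which is basic over $\cN$ is basic over every larger set, and a countable union of basic systems is a basic system. Clearly $\omega$ is a basic system.

\begin{lemma}\label{lem:diag}
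Let $\cN$ be a basic system and $X_k\to_{\cN}X$. There is an infinite $T$ with the following property: if $T'\subseteq T$ is infinite and $p\in\cN$ contains $X$ and all $X_k$ for $k\in T'$, then $\bigcap_{k\in T'}X_k\in p$.
\end{lemma}
\begin{proof}
List the members of $\cN$ containing $X$ as $p_0,p_1,\dots$. Each contains almost all $X_k$ and is basic over $\cN$. So we can choose infinite sets $T_0\supseteq T_1\supseteq\cdots$ with $\bigcap_{k\in T_j}X_k\in p_j$. Any infinite $T$ for which all the sets $T\setminus T_j$ are finite is as required.
\end{proof}

The next lemma adapts \cite[Theorems 14 and 16]{DT}.
\begin{lemma}\label{lem:limits}
Let $W$ be a $p$-point.
\begin{enumerate}
\item $W$ is basic over $\omega$.
\item If $\cN$ is a basic system and $p_n\in\cN$, then $p=\lim_{n\to W}p_n$ is basic over $\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $X_k\to_\omega X$, with all these sets in $W$. Choose $B\in W$ with $B\subseteq X$ such that every $F_k=B\setminus X_k$ is finite. Each number lies in only finitely many $F_k$, so there is an infinite set of indices on which the $F_k$ are pairwise disjoint. Split it into two infinite parts. For one part $T$ we have $\bigcup_{k\in T}F_k\notin W$, and then $\bigcap_{k\in T}X_k\in W$.

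For (2), let $X_k\to_{\cN}X$, with all these sets in $p$, and take $T$ from Lemma \ref{lem:diag}. The sets $B_k=\{n\mid X_k\in p_n\}$ and $B=\{n\mid X\in p_n\}$ belong to $W$, and $B_k\to_\omega B$. By (1) there is an infinite $T'\subseteq T$ with $B\cap\bigcap_{k\in T'}B_k\in W$. For every $n$ in this set, $\bigcap_{k\in T'}X_k\in p_n$. Hence $\bigcap_{k\in T'}X_k\in p$.
\end{proof}

\subsection{Stratifications}
\emph{From here to the end of \S\ref{sec:top}, all constructions take place under CH.} Fix an enumeration $\la A_\alpha\mid\alpha<\omega_1\ra$ of $P(\omega)$ and a $p$-point $W$. For infinite $J\subseteq\omega$, abbreviate $\lim_{n\to W}p_{J(n)}$ by $\lim_{j\in J}p_j$. Fix also a partition of $\omega$ into infinite sets $I_i$ with $\min I_i\geq i$, and put $J^{(i)}=\{J(n)\mid n\in I_i\}$. These sets partition $J$, and $\min J^{(i)}\geq i$.

\begin{definition}
A \emph{stratification} of length $\delta\leq\omega_1$ consists of sets $L_\alpha=\{p^\alpha_i\mid i<\omega\}\subseteq\beta\omega$, functions $h_\alpha:\omega\to\omega$ and sets $\cN_\alpha\subseteq\beta\omega$, for $\alpha<\delta$, such that:
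\begin{enumerate}
\item[(S1)] $h_\alpha(p^\alpha_i)=i$.
\item[(S2)] If $\alpha<\gamma$, then $L_\gamma\subseteq K_\alpha$, where $K_\alpha=\cl(L_\alpha)\setminus L_\alpha$.
\item[(S3)] The $\cN_\alpha$ form an increasing sequence of basic systems, and $L_\alpha\subseteq\cN_\alpha$.
\item[(S4)] $A_\alpha$ belongs either to all members of $L_{\alpha+1}$ or to none.
\end{enumerate}
It is \emph{tame} if in addition
\begin{enumerate}
\item[(S5)] $h_\gamma(p^\alpha_i)\leq i$ whenever $\alpha\leq\gamma$.
\end{enumerate}
We write $\cN_{<\gamma}=\bigcup_{\alpha<\gamma}\cN_\alpha$.
\end{definition}
By (S1), $K_\alpha=\{p\in\cl(L_\alpha)\mid h_\alpha(p)=\infty\}$ is the set of accumulation points of $L_\alpha$. It is compact and nonempty, and $\cl(L_\gamma)\subseteq K_\alpha$ for $\alpha<\gamma$.

\begin{lemma}\label{lem:limit}
For a stratification of length $\omega_1$, the set $\bigcap_{\alpha<\omega_1}K_\alpha$ consists of a single non-principal ultrafilter $U$, called its \emph{limit}. For all $\alpha<\omega_1$:
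\begin{enumerate}
\item $h_\alpha(U)=\infty$.
\item If $A_\alpha\in U$, then $A_\alpha$ belongs to every point of $\cl(L_\gamma)$ for every $\gamma>\alpha$.
\item If $X\in U$, and $Y$ belongs to every member of $L_\alpha$ which contains $X$, then $Y\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The intersection is nonempty by compactness. By (S4), all points of $\cl(L_{\alpha+1})$ agree on $A_\alpha$, which gives uniqueness and (2). Item (1) holds since $U\in K_\alpha$. In (3), the set $X\setminus Y$ belongs to no member of $L_\alpha$, so it does not belong to $U\in\cl(L_\alpha)$.
\end{proof}
By (1), the sequences
$$G_\alpha=\la[h_\alpha>n]\mid n<\omega\ra$$
are elements of $U^\omega$. They will witness that $U^\omega$ is complicated.

All our stratifications begin with $p^0_i=i$, $h_0=\mathrm{id}$ and $\cN_0=\omega$, and use the following step at successors. They differ only at limit stages.

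\smallskip\noindent\textbf{The successor step.}
Choose an infinite $J$ such that the $p^\alpha_j$, $j\in J$, agree on $A_\alpha$. Put
$$p^{\alpha+1}_i=\lim_{j\in J^{(i)}}p^\alpha_j,\qquad \cN_{\alpha+1}=\cN_\alpha\cup L_{\alpha+1}.$$
Let $h_{\alpha+1}$ be $i$ on $h_\alpha^{-1}[J^{(i)}]$ and $0$ outside $h_\alpha^{-1}[J]$. Then (S1), (S2) and (S4) are immediate, and (S3) follows from Lemma \ref{lem:limits}. Tameness is preserved because $h_{\alpha+1}\leq h_\alpha$ everywhere.

\smallskip
Suppose now that we have a stratification of countable limit length $\delta$ and a ladder $\la\delta_n\mid n<\omega\ra$ on $\delta$. Define
$$Q_n=[h_{\delta_n}\leq n]\cap\bigcap_{m<n}[h_{\delta_m}>n].$$
These sets are pairwise disjoint, and $Q_n\in p^{\delta_n}_i$ for $i\leq n$. The \emph{gluing} of functions $f_n:\omega\to\omega$ is the function which equals $f_n$ on $Q_n$ and $0$ outside $\bigcup_nQ_n$.

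\begin{lemma}\label{lem:glue}
Suppose that the stratification is tame and that $f_n(p^\alpha_j)\leq j$ for all $n,j<\omega$ and $\alpha\leq\delta_n$. Then the gluing $h$ satisfies $h(p^\alpha_j)\leq j$ for all $\alpha<\delta$ and $j<\omega$.
\end{lemma}
\begin{proof}
Let $p=p^\alpha_j$ and pick $m$ with $\delta_m\geq\alpha$. The set $[h_{\delta_m}\leq j]\in p$ is disjoint from $Q_n$ for $n>\max\{m,j\}$. So either $\bigcup_nQ_n\notin p$, and $h(p)=0$, or some $Q_n$ belongs to $p$. In the second case $h_{\delta_n}(p)$ is finite. Thus $\alpha\leq\delta_n$ by (S2), and $h(p)=f_n(p)\leq j$.
\end{proof}

\noindent\textbf{The diagonal step} along $\la\delta_n\mid n<\omega\ra$. Put
$$p^\delta_i=\lim_{n\in I_i}p^{\delta_n}_n,\qquad\cN_\delta=\cN_{<\delta}\cup L_\delta.$$
For $n\in I_i$, let $f_n$ be $i$ on $[h_{\delta_n}=n]$ and $0$ elsewhere. Let $h_\delta$ be the gluing of the $f_n$. Then $h_\delta(p_n^{\delta_n})=i$ for $n\in I_i$, which gives (S1). For $\alpha<\delta$, the closed set $K_\alpha$ contains almost all $p^{\delta_n}_n$, which gives (S2). Lemma \ref{lem:limits} gives (S3). Since $f_n\leq h_{\delta_n}$, Lemma \ref{lem:glue} shows that tameness is preserved.

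\section{Non-commutativity of cofinal types}\label{sec:main}
\begin{theorem}\label{thm:main}
Assume CH, and let $V$ be a $p$-point. There is an ultrafilter $U$ over $\omega$ such that $U^\omega\not\leq_TU\times V^\omega$. Consequently, $U\cdot V<_TV\cdot U$.
\end{theorem}
The ultrafilter $U$ will be the limit of a stratification whose limit levels are chosen generically. Tameness plays no role in this section.

\subsection{The limit stages}
Suppose that the stratification has been built below a countable limit ordinal $\delta$. Fix a ladder $\la\delta_n\mid n<\omega\ra$, and let $K=\bigcap_{\alpha<\delta}K_\alpha$ and $\cN=\cN_{<\delta}$. Call $B\subseteq\omega$ \emph{large} if it belongs to some point of $K$. A large set belongs to a member of $L_\alpha$ for every $\alpha<\delta$. Conversely, by (S2) and compactness, a set which belongs to a member of $L_\alpha$ for cofinally many $\alpha<\delta$ is large.

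A \emph{condition} is a sequence $\la F_i\mid i<\omega\ra$ of countably generated filters consisting of large sets. Conditions are extended by enlarging the filters. The coordinatewise union of a countable chain of conditions is a condition. Let $h_\delta$ be the function produced by the diagonal step. Each set $[h_\delta=i]$ is large, so we get an initial condition by letting $F_i$ be generated by $[h_\delta=i]$.

We consider three kinds of \emph{tasks} for a condition:
\begin{enumerate}
\item[(a)] Given $A\subseteq\omega$: every $F_i$ contains $A$ or $\omega\setminus A$.
\item[(b)] Given $i<\omega$ and subsets $X_k$ ($k<\omega$) of $\omega$: there is an infinite $T$ with $\bigcap_{k\in T}X_k\in F_i$.
\item[(c)] Given $X\subseteq\omega$ and a sequence $\la X_\xi,Z_\xi,z_\xi\mid\xi<\delta\ra$ with $X_\xi,Z_\xi\subseteq\omega$ and $z_\xi\in V^\omega$: there is a nonempty $T\subseteq\delta$ such that $\{z_\xi\mid\xi\in T\}$ is bounded in $V^\omega$ and, for every $i$,
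$$(\omega\setminus X)\cup\Big(\bigcap_{\xi\in T}X_\xi\cap\bigcup_{\xi\in T}Z_\xi\Big)\in F_i.$$
\end{enumerate}
A task which is fulfilled by a condition is fulfilled by all its extensions. By CH we can list the tasks in length $\omega_1$ so that each occurs cofinally often. Build an increasing $\omega_1$-chain of conditions, starting with the initial one and taking unions at limits. At each turn, pass to an extension which fulfils the listed task if there is one, and otherwise do nothing. Let $p^\delta_i$ be the union of the $i^{\text{th}}$ filters of the chain, and let $\cN_\delta=\cN\cup L_\delta$.

By compactness, every filter of large sets is contained in a point of $K$. So tasks of type (a) can always be fulfilled. Hence $p^\delta_i$ is an ultrafilter of large sets, and it lies in the closed set $K$. Thus (S1) and (S2) hold. The next lemma gives (S3).

\begin{lemma}
Each $p^\delta_i$ is basic over $\cN$.
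\end{lemma}
\begin{proof}
Let $X_k\to_{\cN}X$, with all these sets in $p^\delta_i$. Consider a turn of the corresponding task (b) at which they all already belong to $F_i$. It suffices to show that the task can be fulfilled at this turn.

Let $\la B_n\mid n<\omega\ra$ be a decreasing base of $F_i$ with $B_0\subseteq X$. Recursively choose $r_n\in L_{\delta_n}$ containing the large set $B_n\cap\bigcap_{m<n}X_{k_m}$. Then use convergence to choose $k_n$, larger than the earlier $k_m$, with $X_{k_n}\in r_0\cap\dots\cap r_n$. Every $r_n$ contains $X$ and all the $X_{k_m}$. By Lemma \ref{lem:diag} there is an infinite $T\subseteq\{k_m\mid m<\omega\}$ such that $Y=\bigcap_{k\in T}X_k$ belongs to every $r_n$. For each $m$ we have $Y\cap B_m\in r_n$ for all $n\geq m$, so $Y\cap B_m$ is large. Therefore $Y$ can be added to $F_i$.
\end{proof}

This completes the construction of a stratification of length $\omega_1$. Let $U$ be its limit.

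\subsection{Bounded sets in $U\times V^\omega$}
\begin{proposition}\label{prop:key}
Let $\la X_\xi,z_\xi\ra\in U\times V^\omega$ for $\xi<\omega_1$. There are $T\subseteq\omega_1$ and $N<\omega$ such that $\{\la X_\xi,z_\xi\ra\mid\xi\in T\}$ is bounded and $\bigcup_{\xi\in T}[h_\xi=N]\in U$.
\end{proposition}
\begin{proof}
Since $U\in\cl(L_\xi)$, the set $X_\xi$ belongs to some member of $L_\xi$. Fix $N$ such that $S=\{\xi\mid X_\xi\in p^\xi_N\}$ is uncountable. Put $Z_\xi=X_\xi\cap[h_\xi=N]$, so that $Z_\xi\in p^\xi_N$ for $\xi\in S$.

Let $M$ be a model containing the enumeration of $P(\omega)$, the stratification and the given family. Let $\delta=M\cap\omega_1$. We use the notation of stage $\delta$, and note that $\cN\subseteq M$. Every member of $U\cap M$ is $A_\alpha$ for some $\alpha<\delta$, and so belongs to all points of $K$ by Lemma \ref{lem:limit}(2). Hence
\begin{equation}\tag{$*$}
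\text{if $B$ is large and $A\in U\cap M$, then $A\cap B$ is large.}
\end{equation}

\begin{claim}\label{claim:node}
Let $S'\in M$ be an uncountable subset of $S$, let $\alpha<\delta$, and let $B$ be large. There is $r\in L_\alpha$ such that $B\in r$ and $\{\xi\in S'\mid Z_\xi\in r\}$ is uncountable.
\end{claim}
\begin{proof}
Let $J$ be the set of $j$ such that $Z_\xi\in p^\alpha_j$ for uncountably many $\xi\in S'$, and let $A=h_\alpha^{-1}[J]$. Then $A\in M$, and $A\in p^\alpha_j$ iff $j\in J$.

Suppose that $A\notin U$. By Lemma \ref{lem:limit}(2), for all sufficiently large $\xi\in S'$ we have $Z_\xi\setminus A\in p^\xi_N$ and $p^\xi_N\in\cl(L_\alpha)$. For such $\xi$ there is $j$ with $Z_\xi\setminus A\in p^\alpha_j$, and necessarily $j\notin J$. A single $j$ works for uncountably many $\xi$, contrary to the definition of $J$.

So $A\in U$. By $(*)$, the set $A\cap B$ belongs to some $r\in L_\alpha$, and this $r$ is as required.
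\end{proof}

Fix $\gamma\in S\setminus\delta$ and put $X=X_\gamma$. At stage $\delta$, consider the task (c) given by $X$ and $\la X_\xi,Z_\xi,z_\xi\mid\xi<\delta\ra$, at a turn when the current condition $\la F_i\mid i<\omega\ra$ already fulfils task (a) for $X$. We show that it can be fulfilled.

Let $\Gamma=\{i\mid X\in F_i\}$. For $i\in\Gamma$, fix a decreasing base $\la B_{k,i}\mid k<\omega\ra$ of $F_i$ with $B_{0,i}\subseteq X$. List the members of $\cN$ containing $X$ as $\la s_j\mid j<\omega\ra$. By recursion on $k$ we choose $\xi_k\in S\cap\delta$, and $r_{k,i}\in L_{\delta_k}$ for $i\in\Gamma$ with $i\leq k$, such that:
\begin{enumerate}
\item[(i)] $z_{\xi_k}(m)\cap k=z_\gamma(m)\cap k$ for $m<k$.
\item[(ii)] $X_{\xi_k}$ belongs to $s_j$ for $j<k$, and to all $r_{l,i}$ with $l<k$.
\item[(iii)] $B_{k,i}\cap\bigcap_{l<k}X_{\xi_l}\in r_{k,i}$.
\item[(iv)] $Z_{\xi_k}\in r_{k,i}$.
\end{enumerate}
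At step $k$, let $S_k$ be the set of $\xi\in S$ which satisfy (i) and (ii) in place of $\xi_k$. It is defined from finitely many elements of $M$, so $S_k\in M$. It contains $\gamma$, so it is uncountable. The sets in (iii) are large by $(*)$. Apply Claim \ref{claim:node} with $\alpha=\delta_k$ once for each $i\in\Gamma$ with $i\leq k$. Start with $S'=S_k$, and after choosing $r_{k,i}$ replace $S'$ by $\{\xi\in S'\mid Z_\xi\in r_{k,i}\}$, which is again uncountable and in $M$. Finally, take $\xi_k\in M$ from the last set $S'$.

By (i) and (ii), $z_{\xi_k}(m)\to_\omega z_\gamma(m)$ for every $m$, and $X_{\xi_k}\to_{\cN}X$. Each $r_{k,i}$ contains $X$. It also contains every $X_{\xi_l}$: use (iii) for $l<k$, (iv) for $l=k$, and (ii) for $l>k$. Apply Lemma \ref{lem:diag}, and then thin out using Lemma \ref{lem:limits}(1) and Fact \ref{fact:product}. We obtain an infinite $R\subseteq\omega$ such that $\bigcap_{l\in R}X_{\xi_l}$ belongs to all the $r_{k,i}$, and $\{z_{\xi_l}\mid l\in R\}$ is bounded in $V^\omega$. Let
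$$Y=\bigcap_{l\in R}X_{\xi_l}\cap\bigcup_{l\in R}Z_{\xi_l}.$$
If $i\in\Gamma$ and $m<\omega$, then by (iii) and (iv) we have $Y\cap B_{m,i}\in r_{k,i}$ for all $k\in R$ with $k\geq i,m$. So $Y\cap B_{m,i}$ is large. We can therefore add $Y$ to $F_i$ for all $i\in\Gamma$. For $i\notin\Gamma$ we already have $\omega\setminus X\in F_i$. The resulting condition fulfils the task.

It follows that the construction did fulfil this task, with some witness $T\subseteq\delta$. Then $\{z_\xi\mid\xi\in T\}$ is bounded, and Lemma \ref{lem:limit}(3) gives
$$\bigcap_{\xi\in T}X_\xi\cap\bigcup_{\xi\in T}Z_\xi\in U.$$
Since $Z_\xi\subseteq[h_\xi=N]$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f:U^\omega\to U\times V^\omega$ be any map. Apply Proposition \ref{prop:key} to the family $\la f(G_\xi)\mid\xi<\omega_1\ra$ to get $T$ and $N$. Then $\bigcap_{\xi\in T}[h_\xi>N]\notin U$, so $\{G_\xi\mid\xi\in T\}$ is an unbounded set with bounded image. Thus $U^\omega\not\leq_TU\times V^\omega$. By Theorem \ref{thm:Milovich},
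$$U\cdot V\equiv_TU\times V^\omega\equiv_TU\times V\times\omega^\omega\leq_TV\times U^\omega\equiv_TV\cdot U.$$
The inequality is strict, since $U^\omega$ is below the right-hand side and not below the left-hand side.
\end{proof}

\begin{corollary}
If ZFC is consistent, then it neither proves nor refutes that $U\cdot V\equiv_TV\cdot U$ for all ultrafilters $U,V$ over $\omega$.
\end{corollary}
\begin{proof}
The statement fails under CH by Theorem \ref{thm:main}, since CH provides $p$-points. It holds if all non-principal ultrafilters over $\omega$ are Tukey-top, which is consistent by \cite[Theorem 1.2]{CZ}.
\end{proof}

\begin{corollary}\label{cor:idempotent}
Assume CH. There is an ultrafilter $U'$ with $\omega^\omega\leq_TU'<_TU'\cdot U'$ which is Rudin--Keisler above a Tukey-idempotent ultrafilter. In particular, $U'\notin\cE_{\omega^\omega}$.
\end{corollary}
\begin{proof}
Let $V$ be selective, so that $V\cdot V\equiv_TV$ by \cite{DT}. Take $U$ from Theorem \ref{thm:main} and let $U'=U\cdot V$. Then $U'\geq_TV^\omega\geq_T\omega^\omega$. Also $U^\omega\leq_T(U')^\omega\equiv_TU'\cdot U'$, whereas $U^\omega\not\leq_TU'$.
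\end{proof}

\section{On Tukey-top products}\label{sec:top}
In \S\ref{sec:main} it was enough to find one suitable unbounded set of $G_\xi$'s for each map. To reach the maximal type we need a family all of whose infinite subfamilies are unbounded. For this we use tame stratifications and another kind of limit step.

\subsection{The twin step}
Suppose that we have a tame stratification of countable limit length $\delta$, and let $N<\omega$. We describe the \emph{twin step with label $N$}. Choose a ladder of successor ordinals $\delta_n=\eta_n+1$, with associated sets $Q_n$, and put $v_n=p^{\delta_n}_N$. Let $\cA$ be the countable algebra of sets generated by all $A_\alpha$ and $[h_\alpha=j]$, for $\alpha<\delta$ and $j<\omega$.

Fix $n\geq N$. Since $v_n\in K_{\eta_n}$, each member of $v_n$ belongs to infinitely many $p^{\eta_n}_j$. Diagonalizing over $v_n\cap\cA$, we find an infinite $J_n$ such that each member of $v_n\cap\cA$ belongs to $p^{\eta_n}_j$ for almost all $j\in J_n$. Replacing $J_n$ by one of two disjoint infinite subsets, we also arrange that $h_{\eta_n}^{-1}[J_n]\notin v_n$. Define the \emph{twins} of $v_n$ by
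$$q_{n,N}=v_n,\qquad q_{n,i}=\lim_{j\in J_n^{(i)}}p^{\eta_n}_j\quad(i\neq N).$$
They lie in $K_{\eta_n}$ and satisfy
\begin{equation}\tag{$\dagger$}
q_{n,i}\cap\cA=v_n\cap\cA.
\end{equation}
In particular, they all contain $Q_n$ and $[h_{\delta_n}=N]$. The finitely many $n<N$ do not affect limits along $W$, so we may put
$$p^\delta_i=\lim_{n\to W}q_{n,i},\qquad\cN_\delta=\cN_{<\delta}\cup\{q_{n,i}\mid n\geq N,\ i<\omega\}\cup L_\delta.$$
Then (S2) holds because the $\eta_n$ are cofinal in $\delta$, and (S3) follows from two applications of Lemma \ref{lem:limits}(2).

It remains to define $h_\delta$. For $n<N$ let $f_n=0$. For $n\geq N$ let $f_n$ be $i$ on $h_{\eta_n}^{-1}[J_n^{(i)}]\cap[h_{\delta_n}=N]$, and let $f_n$ agree with $h_{\delta_n}$ outside
$$R_n=h_{\eta_n}^{-1}[J_n]\cap[h_{\delta_n}=N].$$
Let $h_\delta$ be the gluing of the $f_n$. For $n\geq N$, the set $R_n$ belongs to no member of $L_{\delta_n}$, so $f_n(p^{\delta_n}_j)=j$ for all $j$. It follows that $h_\delta(q_{n,i})=f_n(q_{n,i})=i$ for every $i$, including $i=N$. This gives (S1). Also $f_n\leq\max\{h_{\eta_n},h_{\delta_n}\}$ everywhere, so $f_n(p^\alpha_j)\leq j$ for $\alpha\leq\eta_n$. By Lemma \ref{lem:glue}, the extended stratification is tame.

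\smallskip
In the next two lemmas, $U$ is the limit of a tame stratification of length $\omega_1$.
\begin{lemma}\label{lem:unbounded}
Suppose that a twin step with label $N$ was used at $\delta$, and that $T\subseteq\delta$ is cofinal. Then $\bigcap_{\alpha\in T}[h_\alpha>N]\notin U$.
\end{lemma}
\begin{proof}
Given $n\geq N$, take $\alpha\in T$ with $\alpha\geq\delta_n$. By (S5), $[h_\alpha\leq N]\in v_n$, and by $(\dagger)$ this set belongs to every $q_{n,i}$. So $\bigcup_{\alpha\in T}[h_\alpha\leq N]$ belongs to all the $q_{n,i}$. Hence it belongs to all members of $L_\delta$, and therefore to $U$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\delta<\omega_1$ be a limit ordinal. Let $X\in U$ and $X_k\in U\cap\{A_\alpha\mid\alpha<\delta\}$ satisfy $X_k\to_{\cN_{<\delta}}X$. Suppose that either
\begin{enumerate}
\item a diagonal step was used at $\delta$, or
\item a twin step with label $N$ was used at $\delta$, and $X\in p^\delta_N$.
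\end{enumerate}
Then $\la X_k\mid k<\omega\ra$ has a subsequence which is bounded in $U$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:limit}(2), every $X_k$ belongs to every member of $L_\delta$. We first find $X'\in U$ such that $X_k\to_{\cN_\delta}X'$. In case (1), $X'=X$ works.

In case (2), the set $B=\{n\geq N\mid X\in v_n\}$ belongs to $W$. So $\bigcup_{n\in B}Q_n$ belongs to every $p^\delta_i$, and hence to $U$. Put $X'=X\cap\bigcup_{n\in B}Q_n$. Convergence needs to be checked only at the twins. If $X'\in q_{n,i}$, then $n\in B$, since $Q_n\in q_{n,i}$. Thus $X\in v_n\in\cN_{<\delta}$, and almost all $X_k$ belong to $v_n$. By $(\dagger)$ these also belong to $q_{n,i}$.

Now Lemma \ref{lem:diag} gives an infinite $T$ such that $\bigcap_{k\in T}X_k$ belongs to each member of $L_\delta$ which contains $X'$. By Lemma \ref{lem:limit}(3), it belongs to $U$.
\end{proof}

Convergent sequences will be supplied by reflection.
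\begin{lemma}\label{lem:reflect}
Let $M$ be a model, let $\delta=M\cap\omega_1\leq\gamma<\omega_1$, and let $\la Y^m_\xi\mid m<\omega,\ \xi<\omega_1\ra\in M$ be a family of subsets of $\omega$. There are $\xi_0<\xi_1<\dots<\delta$ such that $Y^m_{\xi_k}\to_{M\cap\beta\omega}Y^m_\gamma$ for every $m$.
\end{lemma}
\begin{proof}
List the pairs $\la m,p\ra$ with $p\in M\cap\beta\omega$ and $Y^m_\gamma\in p$. The set of $\xi$ such that $Y^m_\xi\in p$ for the first $k$ pairs belongs to $M$ and contains $\gamma$. So it is uncountable, and by elementarity it meets $\delta$ cofinally. Choose $\xi_k<\delta$ from it, above the earlier choices.
\end{proof}
All models below are assumed to contain the enumeration of $P(\omega)$ and the stratifications in question. For $\delta=M\cap\omega_1$ we then have $\cN_{<\delta}\subseteq M$ and $M\cap P(\omega)=\{A_\alpha\mid\alpha<\delta\}$.

\subsection{A Tukey-top product of two non-Tukey-top ultrafilters}
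Let $\Lambda$ be the set of countable limit ordinals. For $E\subseteq\Lambda$, let $U_E$ be the limit of a tame stratification which uses twin steps with label $0$ on $E$ and diagonal steps on $\Lambda\setminus E$. Denote its functions by $h^E_\alpha$.

\begin{theorem}\label{thm:two}
Assume CH, and let $E,E'$ partition $\Lambda$ into two stationary sets. Then $U_E\times U_{E'}$ and $U_E\cdot U_{E'}$ are Tukey-top, while $U_E$, $U_{E'}$ and their Fubini squares are not.
\end{theorem}
\begin{proof}
Consider the pairs $\la[h^E_\alpha>0],[h^{E'}_\alpha>0]\ra$ for $\alpha<\omega_1$. Given an infinite $T\subseteq\omega_1$, the supremum of its first $\omega$ elements lies in $E$ or in $E'$. By Lemma \ref{lem:unbounded}, the pairs indexed by $T$ are unbounded in the corresponding coordinate. So $U_E\times U_{E'}$ is Tukey-top by Fact \ref{fact:top}, and hence so is $U_E\cdot U_{E'}$.

Now take any $\omega_1$-sequence in $(U_E)^\omega$. Choose a model $M$ containing it with $\delta=M\cap\omega_1\in E'$, and take $\la\xi_k\mid k<\omega\ra$ from Lemma \ref{lem:reflect} with $\gamma=\delta$. Lemma \ref{lem:bounded}(1) applies in each coordinate to every subsequence. By Fact \ref{fact:product}, some infinite subfamily is bounded. So $(U_E)^\omega\equiv_TU_E\cdot U_E$ is not Tukey-top, and neither is $U_E$. The argument for $E'$ is symmetric.
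\end{proof}

\subsection{A non-Tukey-top ultrafilter with a Tukey-top square}
Apart from CH, the only consequence of $\diamondsuit$ which we need is the following form of club guessing.
\begin{lemma}\label{lem:guess}
Assume $\diamondsuit$. There are $E\subseteq\Lambda$, a function $N:\Lambda\setminus E\to\omega$, and ladders $\la\varepsilon_n\mid n<\omega\ra$ on the ordinals $\varepsilon\in E$, such that:
\begin{enumerate}
\item $\varepsilon_n\in\Lambda\setminus E$ and $N(\varepsilon_n)=n$ for all $\varepsilon\in E$ and $n<\omega$.
\item Every club in $\omega_1$ contains the ladder of some $\varepsilon\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
By $\diamondsuit$ and coding, there are $m_\delta<\omega$ and $C_\delta\subseteq\delta$, for $\delta\in\Lambda$, such that for all $m<\omega$ and $C\subseteq\omega_1$, stationarily many $\delta$ satisfy $m_\delta=m$ and $C_\delta=C\cap\delta$. The sets $E_n=\{\delta\mid m_\delta=n+1\}$ are stationary. Let $E$ be the set of $\varepsilon$ such that $m_\varepsilon=0$ and $C_\varepsilon\cap E_n$ is cofinal in $\varepsilon$ for every $n$. For $\varepsilon\in E$ choose a ladder with $\varepsilon_n\in C_\varepsilon\cap E_n$. Let $N$ be $n$ on $E_n$, and $0$ on the rest of $\Lambda\setminus E$. Then (1) holds.

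If $C$ is a club, then club many $\varepsilon$ are limit points of all the sets $C\cap E_n$. Any such $\varepsilon$ with $m_\varepsilon=0$ and $C_\varepsilon=C\cap\varepsilon$ witnesses (2).
\end{proof}

\begin{theorem}\label{thm:top}
Assume $\diamondsuit$. There is an ultrafilter $U$ over a countable set such that:
\begin{enumerate}
\item $V\cdot U$ is Tukey-top for every non-principal $V$ over $\omega$.
\item $U\cdot V$ is not Tukey-top for any $p$-point $V$.
\end{enumerate}
In particular, $U$ is not Tukey-top and $U\cdot U$ is.
\end{theorem}
\begin{proof}
Take $E$, $N$ and the ladders from Lemma \ref{lem:guess}. Build a tame stratification using the twin step with label $N(\delta)$ at each $\delta\in\Lambda\setminus E$, and the diagonal step along the given ladder at each $\varepsilon\in E$. Let $U_0$ be its limit. The symbols $p^\alpha_i$, $L_\alpha$ and $G_\alpha$ refer to this stratification. Put
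$$U=U_0\cdot U_E.$$

For (1), note that $V\cdot U\geq_TU^\omega\geq_T(U_0)^\omega\times U_E$. In the last product, consider the elements $\la G_\alpha,[h^E_\alpha>0]\ra$. Let $T\subseteq\omega_1$ be infinite, and let $\delta$ be the supremum of its first $\omega$ elements. By Lemma \ref{lem:unbounded}, the elements indexed by $T$ are unbounded in the first coordinate if $\delta\notin E$, and in the second if $\delta\in E$. Now apply Fact \ref{fact:top}.

For (2), Theorem \ref{thm:Milovich} gives $U\cdot V\equiv_TU_0\times(U_E)^\omega\times V^\omega$. Let
$$x_\xi=\big\la X_\xi,\ \la Y^m_\xi\mid m<\omega\ra,\ \la B^m_\xi\mid m<\omega\ra\big\ra\qquad(\xi<\omega_1)$$
be a family in this product. Let $C$ be a club of ordinals of the form $M\cap\omega_1$, where $M$ is a model containing this family. Choose $\varepsilon\in E$ whose ladder lies in $C$. By the definition of the diagonal step,
$$U_0\in\cl(L_\varepsilon)\subseteq\cl(\{p^{\varepsilon_n}_n\mid n<\omega\}).$$
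So $X_\varepsilon\in p^{\varepsilon_n}_n$ for some $n$. Put $\delta=\varepsilon_n$. Then $\delta\in C\setminus E$ and $X_\varepsilon\in p^\delta_{N(\delta)}$.

Take a model $M$ witnessing $\delta\in C$. Apply Lemma \ref{lem:reflect} with $\gamma=\varepsilon$ to all coordinates of the family, obtaining $\la\xi_k\mid k<\omega\ra$. In each coordinate, every subsequence of $\la x_{\xi_k}\mid k<\omega\ra$ has a bounded subsequence:
\begin{itemize}
\item For the sets $X_{\xi_k}$, this is Lemma \ref{lem:bounded}(2).
\item For the sets $Y^m_{\xi_k}$, this is Lemma \ref{lem:bounded}(1), because the stratification of $U_E$ uses a diagonal step at $\delta$.
\item For the sets $B^m_{\xi_k}$, this is Lemma \ref{lem:limits}(1).
\end{itemize}
By Fact \ref{fact:product}, the family has an infinite bounded subfamily. By Fact \ref{fact:top}, $U\cdot V$ is not Tukey-top.
\end{proof}

\section{Questions}\label{sec:questions}
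Theorems \ref{thm:main} and \ref{thm:two} need only CH, but we have not been able to remove the club guessing from Theorem \ref{thm:top}.
\begin{question}
Does CH imply that there is a non-Tukey-top ultrafilter over $\omega$ whose Fubini square is Tukey-top?
\end{question}
Our arguments depend on the countability of the initial segments of a stratification, so they do not extend directly to a larger continuum.
\begin{question}
Does Martin's Axiom imply that there are ultrafilters $U,V$ over $\omega$ with $U\cdot V\not\equiv_TV\cdot U$? Is commutativity consistent with the existence of a $p$-point?
\end{question}
Finally, \cite[\S6]{Ben} also asks about commutativity for ultrafilters over arbitrary cardinals. By Theorem \ref{thm:main} this is not provable in ZFC, and it might be refutable.
\begin{question}
Does ZFC prove that there are two ultrafilters, over some infinite cardinals, whose two Fubini products have different cofinal types?
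\end{question}

\end{document}
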